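\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Condensate density of superfluid $^4$He at a wall:\\
Ginzburg-Landau model with all fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective Ginzburg-Landau models for superfluid helium predict that the
condensate density approaches its bulk value exponentially with the
distance $z$ from a wall. We treat the same functionals on a lattice,
keep all thermal fluctuations, and prove that this prediction fails at
every temperature of the superfluid phase. Up to a summable error, the
condensate deficit is at least the bulk transverse correlation between a
point and its mirror image. The deficit therefore decays no faster than
$1/z$, and the healing length of the condensate is infinite. The total
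density of the field has a finite healing length at almost every
temperature. The proofs use no expansion; they rest on a quadratic
refinement of Ginibre's inequality.
\end{abstract}

\maketitle

\section{Introduction}

The Ginzburg-Landau (GL) description of liquid $^4$He goes back to
Ginzburg and Pitaevski\u{\i} \cite{gp}. It is based on an energy
functional (in units of $k_{\rm B}T$)
\begin{equation}\label{gl}
\int\! d^3r\,\bigl(A|\nabla\Psi|^2+B|\Psi|^2+C_4|\Psi|^4+C_6|\Psi|^6\bigr)
\end{equation}
for a complex field that vanishes at a wall. In the $\Psi$ theory of
Ginzburg and Sobyanin \cite{gs}, $B$ and $C_4$ contain fractional powers
of $t=T/T_\lambda-1$. Fliessbach \cite{fl} retained the ordinary Landau
terms and set $A\propto|t|^{-1/3}$, arguing that noncondensed particles
move along with the condensate. His model gives the condensate profile
\begin{equation}\label{tanh}
\frac{\varrho_0(z)}{\varrho_0}=\tanh^2\frac{z}{\sqrt2\,\xi}\ ,\qquad
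\xi=1.53\,\text{\AA}\,|t|^{-2/3},
\end{equation}
and the healing length $\int_0^\infty dz\,[1-\varrho_0(z)/\varrho_0]
=\sqrt2\,\xi$. Its distinctive claim is that the condensate and the
superfluid density have different profiles.

Such profiles follow from minimizing the functional. The same is true of
the later exact solution of the $\Psi$ theory for films \cite{da}.
Whenever the bulk minimum is nondegenerate in the amplitude, minimization
leads to exponential healing.

There are long-standing reasons to doubt this outcome. For isotropic
magnets, spin-wave theory gives a magnetization that recovers as $1/z$
\cite{sw}. This is a harmonic approximation. Beyond it, the half space has
been analyzed for a field with infinitely many components \cite{bm,rd}.
For two components, as in helium, Fr\"ohlich and Pfister \cite{fp}
obtained rigorous results on the surface phase diagram and on correlations
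near the surface. At low temperatures, the power-law decay of the
\emph{bulk} correlations has been established as well \cite{bf,dw}. We
know of no proof of a $1/z$ deficit at a wall, even at low temperatures.

We prove here that the spin-wave deficit is a lower bound on the true
deficit in the whole superfluid phase, however close to the transition.
The result holds for every choice of the coefficients in Eq.~(\ref{gl}),
and thus for all three models just mentioned. We also show that the
fluctuating model has two densities with qualitatively different
profiles. We do not prove the matching upper bound.

The plan is as follows. Section \ref{s2} defines the model, collects the
bulk properties that we need, and states the results. Section \ref{s3}
derives an inequality that compares two systems. Section \ref{s4} applies
it to the density profiles and discusses the consequences for helium.

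\section{Ginzburg-Landau model with fluctuations}\label{s2}

\subsection{Definition}

We put the functional (\ref{gl}) on a cubic lattice, whose spacing is our
unit of length. At a given temperature the coefficient $A$ can be absorbed
into the field. With $\psi_x=u_x+iv_x$, $x\in\mathbb Z^3$, the statistical
weight is $e^{-\mathcal H}$, where
\begin{align}\label{ham}
\mathcal H={}&\frac12\sum_{\av{xy}}|\psi_x-\psi_y|^2\nonumber\\
&+\sum_x\Bigl[\frac r2|\psi_x|^2+V(|\psi_x|^2)-h\,u_x\Bigr].
\end{align}
Here $V$ is a polynomial of degree at least two with a positive leading
coefficient, and $r$ plays the role of the temperature. The field $h\ge0$
selects the phase and is removed at the end. The pressure $p(r,h)$ is the
limit of $\ln Z$ per site. It is a convex function.

The \emph{bulk state} $\av{\cdots}$ is obtained on a torus by letting
first its even side length tend to infinity and then $h\downarrow0$. We
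use only values of $h$ at which $\partial p/\partial h$ exists. All moments
are bounded uniformly \cite{lp}, and we take subsequences along which they
converge. Our results hold for any such subsequence. We set
\begin{equation}
M=\av{u_x},\quad n=\av{|\psi_x|^2},\quad K=\av{\re\bar\psi_x\psi_y},
\end{equation}
where $x$ and $y$ are neighbors. The superfluid phase is defined by $M>0$.
It exists for sufficiently negative $r$ \cite{fss}.

The \emph{wall state} describes the half space $x_1\ge1$. We set $\psi=0$
outside a finite box in this half space, let the box fill the half space,
and then let $h\downarrow0$. Both limits are monotone (Sec.~\ref{s33}).
The averages of $u_x$ and $|\psi_x|^2$ in the layer $x_1=z$ are called
$M_z$ and $n_z$.

The condensate density is proportional to $M_z^2$, and $n_z$ is the total
density of the field. The two coincide when the functional is merely
minimized, as in Ref.~\cite{fl}. With fluctuations they must be
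distinguished.

\subsection{Bulk properties}\label{s22}

The longitudinal and transverse correlations are
\begin{equation}
G_{\rm L}(x)=\av{u_0u_x}-M^2,\qquad G_{\rm T}(x)=\av{v_0v_x}.
\end{equation}
An integer argument stands for a point on a coordinate axis. Let
$C(x)=1/(4\pi|x|)+O(|x|^{-3})$ be the Green function of the lattice
Laplacian, and let $(f,g)=\sum_xf_xg_x$. Test functions are real and have
finite support. The letters $c$, $c'$ denote positive constants. They may
depend on $r$ and $V$ and may change from line to line. We use four
standard facts.

(i) $G_{\rm T}(x)\ge0$. Indeed, for given $u$ and $|v|$ the signs of $v$
form an Ising ferromagnet in zero field. This argument applies to the wall
state too.

(ii) The bulk state is reflection positive for lattice planes through the
sites and between them \cite{fils}. Consequently, $G_{\rm L}(j)$ and
$G_{\rm T}(j)$ are the moments of positive measures on $[0,1]$. They are
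nonincreasing and logarithmically convex in $j\ge0$. Moreover,
$G_{\rm T}(x)\le G_{\rm T}(\max_i|x_i|)$.

(iii) Gaussian domination \cite{fss} states that
\begin{equation}\label{gd}
\av{e^{(f,u-M)}}\le e^{(f,Cf)/2},\qquad
\av{e^{(f,v)}}\le e^{(f,Cf)/2}.
\end{equation}
On the torus these bounds hold with the spatial means of $u$ and $v$
subtracted. In the infinite-volume limit the mean of $u$ tends in
probability to $\partial p/\partial h$. The mean of $v$ tends to zero,
since its variance is $\av{u_0}/h$ divided by the volume. This gives
Eq.~(\ref{gd}). In particular, $(f,u-M)$ and $(f,v)$ have second moments
at most $(f,Cf)$ and fourth moments at most $c\,(f,Cf)^2$.

(iv) The classical Bogoliubov inequality \cite{me} reads
\begin{equation}\label{bog}
(f,G_{\rm T}f)\ge\frac{M^2}{K}\,(f,Cf).
\end{equation}
To obtain it, let $D$ generate rotations of the $\psi_x$ by angles
$\phi_x$. Integration by parts gives $\av{(f,v)D\mathcal H}=M(f,\phi)$ and
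$\av{(D\mathcal H)^2}=K\sum_{\av{xy}}(\phi_x-\phi_y)^2$ for
$h\downarrow0$. One then applies the Schwarz inequality and optimizes over
$\phi$.

We draw three conclusions. If $f$ is the indicator of $j$ consecutive sites
on an axis, then $(f,Cf)=j\ln j/(2\pi)+O(j)$. By (ii) and (iii),
\begin{equation}\label{up}
G_{\rm L}(j),\,G_{\rm T}(j)\le c\,\epsilon_j\ ,\qquad
\epsilon_j=\frac{\ln j}{j}\quad(j\ge2).
\end{equation}
By (i) and (iv), the same $f$ gives
\begin{equation}\label{sum}
\sum_{i=1}^jG_{\rm T}(i)\ge\frac{M^2}{4\pi K}\ln j-c\ .
\end{equation}

For the indicator of a cube of side $R$, the form $(f,Cf)$ lies between two
positive multiples of $R^5$. Taking $R=2j$ and using (i) and (iii), we find
that the sum of $G_{\rm T}(x)$ over $\max_i|x_i|<j$ is at most $cj^2$. For
$M>0$ and any $R$, (ii) and (iv) then imply
$c'R^5\le cR^3j^2+R^6G_{\rm T}(j)$. Choosing for $R$ a large fixed multiple
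of $j$ yields
\begin{equation}\label{low}
G_{\rm T}(j)\ge c'/j\ .
\end{equation}

\subsection{Results}

\textbf{Theorem 1.} \emph{Whenever $M>0$, there is a constant $c$ such
that for all $z\ge2$}
\begin{equation}\label{main}
M^2-M_z^2\ \ge\ G_{\rm T}(2z-1)-c\Bigl(\frac{\ln z}{z}\Bigr)^{8/7}.
\end{equation}
\emph{Consequently $M^2-M_z^2\ge c'/z$ for large $z$, and}
\begin{equation}\label{heal}
\sum_{z=1}^L\Bigl(1-\frac{M_z^2}{M^2}\Bigr)\ \ge\ \frac{\ln L}{8\pi K}-c\ .
\end{equation}

The distance $2z-1$ is that between a site and its mirror image. The
left-hand side of Eq.~(\ref{heal}) is the healing length of the condensate,
cut off at the depth $L$.

\medskip
\textbf{Theorem 2.} \emph{We have $n_z\le n$, and for Lebesgue almost
every $r$}
\begin{equation}\label{fin}
\sum_{z=1}^\infty(n-n_z)<\infty\ .
\end{equation}

\section{Comparison of two systems}\label{s3}

\subsection{Motivation}

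If all bonds between the layers $x_1=0$ and $x_1=1$ are removed, the bulk
system falls apart into two systems with a wall. Ginibre's inequality
\cite{gi,du} says that this cut lowers the correlations. We need to know
more: that it lowers $M$ by a definite amount whenever $G_{\rm L}$ is
large.

Lebowitz \cite{le} for Ising spins, and Messager, Miracle-Sol\'e, and
Pfister \cite{mmp} for rotators, compared two unequal systems to show that
the agreement of some correlations forces the agreement of others. We
follow this idea and use Ginibre's variables. Our addition is a free
parameter, in which the inequality is quadratic. Its discriminant supplies
the required estimate.

\subsection{Derivation}

Write $\psi_x=\rho_xe^{i\theta_x}$. On a finite set of sites, consider the
weight
\begin{equation}
\exp\Bigl(\sum_PJ_P\re P\Bigr)\prod_xd\nu(\rho_x)\,d\theta_x\ ,
\end{equation}
where $P$ runs over the monomials $\bar\psi_x\psi_y$, $\psi_x$, and
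$|\psi_x|^2$. The measure $\nu$ decays faster than any Gaussian. The model
(\ref{ham}) has this form with $J_P\ge0$. Removing bonds, lowering $h$, and
raising $r$ all amount to lowering some $J_P$ at fixed $\nu$.

Let $\psi'$ be an independent system with the same $\nu$ and with couplings
$0\le J'_P\le J_P$. The joint average is denoted by
$\langle\!\langle\cdots\rangle\!\rangle$. For real numbers $a_y$ we define
\begin{equation}
U=\sum_ya_yu_yu'_y\ ,\qquad U_\perp=\sum_ya_yv_yv'_y\ .
\end{equation}

\textbf{Lemma.} \emph{For every monomial $P_0$ in the $\psi_x$ and
$\bar\psi_x$, and every real $s$,}
\begin{equation}\label{lem}
\bigl\langle\!\bigl\langle\re(P_0-P_0')\,
\bigl[(U-s)^2-U_\perp^2\bigr]\bigr\rangle\!\bigr\rangle\ge0\ .
\end{equation}

\emph{Proof.} We substitute $\theta_x=\alpha_x-\gamma_x$ and
$\theta'_x=\alpha_x+\gamma_x$. Independent uniform angles $\alpha_x$,
$\gamma_x$ produce independent uniform angles $\theta_x$, $\theta'_x$. We
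also set $\rho_x=b_x+q_x$ and $\rho'_x=b_x-q_x$, so that $b_x\ge0$.

A monomial has the form $P=|P|e^{ik\cdot\theta}$ with an integer vector
$k$. For $J\ge J'\ge0$,
\begin{align}\label{dup}
J\re P&\pm J'\re P'\nonumber\\
={}&(J|P|\pm J'|P'|)\cos(k\cdot\alpha)\cos(k\cdot\gamma)\nonumber\\
&+(J|P|\mp J'|P'|)\sin(k\cdot\alpha)\sin(k\cdot\gamma).
\end{align}
The modulus $|P|$ is a polynomial in the $b_x$ and $q_x$ with nonnegative
coefficients, and $|P'|$ arises from it by $q\to-q$. Hence both radial
factors in Eq.~(\ref{dup}) have nonnegative coefficients.

Now expand the joint Boltzmann factor and multiply it by
$\re(P_0-P'_0)$. By Eq.~(\ref{dup}), the result is a sum, with nonnegative
coefficients, of terms
\begin{equation}
\Phi(\alpha)\,\Phi(\gamma)\prod_xb_x^{\,i_x}q_x^{\,j_x}
\end{equation}
with real $\Phi$. The decay of $\nu$ allows us to integrate term by term.

The square bracket in Eq.~(\ref{lem}) factorizes in the same way:
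\begin{gather}
(U-U_\perp-s)(U+U_\perp-s)=F(\alpha)F(\gamma),\\
F(\alpha)=\sum_ya_y\rho_y\rho'_y\cos2\alpha_y-s\ .
\end{gather}
The angular integral of each term is therefore the square
$(\int\Phi F\,d\alpha)^2$. This square depends on the radii only through
the products $\rho_y\rho'_y$, so it is even in each $q_x$ separately. The
same holds for the measure $d\nu(\rho_x)\,d\nu(\rho'_x)$. The radial
integral thus vanishes if some $j_x$ is odd, and it is nonnegative
otherwise. \hfill$\square$

\subsection{Consequences}\label{s33}

For $a_y=0$ and $s=1$, the lemma reduces to Ginibre's inequality: every
$\av{\re P_0}$ is nondecreasing in all couplings. The limits that define
the wall state are therefore monotone. Moving the wall away from a site
adds bonds, so that
\begin{equation}\label{mono}
0\le M_z\le M_{z+1}\le M,\qquad n_z\le n\ .
\end{equation}
Differentiating $\av{u_x}$ with respect to a local field shows that
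longitudinal correlations are nonnegative, in the bulk and at a wall.

From now on the unprimed system is the bulk. The primed system consists of
two independent wall states, in $x_1\ge1$ and in $x_1\le0$. Its averages
are written $\av{\cdots}'$. The lemma applies to this pair for the
following reason. On a large torus, we keep in the primed system only the
bonds inside two finite boxes, one on each side of the cut. We then take
the limits in the torus size, in the boxes, and in $h$, in this order. Only
finitely many moments occur in Eq.~(\ref{lem}), and they all converge.

\section{Density profiles at a boundary}\label{s4}

\subsection{Mirror inequality}

Let $x=(z,0,0)$, and let $\tilde x=(1-z,0,0)$ be its mirror image. We apply
Ginibre's inequality to $P_0=\psi_x\psi_{\tilde x}$, a product
\emph{without} complex conjugation. In the cut system its average is
$M_z^2$. In the bulk it is $\av{u_xu_{\tilde x}-v_xv_{\tilde x}}$. Hence
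\begin{equation}\label{mir}
M^2-M_z^2\ \ge\ G_{\rm T}(2z-1)-G_{\rm L}(2z-1).
\end{equation}

This is not yet sufficient. The bound (\ref{up}) permits $G_{\rm L}$ to be
as large as $G_{\rm T}$, and near the transition there is no small
parameter that would exclude this. We now show that a small deficit at the
wall forces $G_{\rm L}$ to be much smaller.

\subsection{Profile of the condensate density}

We prove Theorem 1. Fix $z$ and abbreviate
\begin{equation}
\Delta=M-M_z\ ,\quad g=G_{\rm L}(2z-1),\quad\epsilon=\epsilon_z\ .
\end{equation}
It suffices to consider large $z$, because finitely many values can be
absorbed into $c$. If $M^2-M_z^2\ge G_{\rm T}(2z-1)$, Eq.~(\ref{main})
holds already. Otherwise Eq.~(\ref{up}) gives
\begin{equation}\label{small}
M\Delta\le M^2-M_z^2\le c\,\epsilon\ ,
\end{equation}
and in particular $M_z\ge M/2$. We assume this from here on. All constants
below are independent of $z$.

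\subsubsection{Quadratic inequality}

Let $Y$ consist of the $z$ sites $(1-j,0,0)$ with $z\le j\le2z-1$. They lie
on the other side of the cut, at depths of at least $z$. By
Eq.~(\ref{mono}), $M'_y=\av{u'_y}'$ lies between $M_z$ and $M$ for
$y\in Y$. In the lemma we choose $P_0=\psi_x$, $a_y=1/(zM'_y)$ on $Y$, and
$a_y=0$ elsewhere.

We first average over the primed system. Since $u'_x$ is independent of the
fields on $Y$, it is replaced by $M_z$. The square bracket in
Eq.~(\ref{lem}) becomes $(X+\lambda)^2+Q$, where $\lambda=M-s$ and
\begin{align}
X&=\frac1z\sum_{y\in Y}(u_y-M),\\
Q&=\sum_{y,w\in Y}a_ya_w\bigl[u_yu_wG'_{\rm L}(y,w)
-v_yv_wG'_{\rm T}(y,w)\bigr].
\end{align}
Here $G'_{\rm L}$ and $G'_{\rm T}$ are the covariances of $u'$ and $v'$.

With $\delta u=u_x-M$ and $W=X^2+Q$, and because
$\av X=\av{\delta u}=0$, the lemma states that
\begin{equation}
\Delta\lambda^2+2\lambda\av{\delta u\,X}+\av{(\delta u+\Delta)W}\ge0
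\end{equation}
for all real $\lambda$. It follows that
\begin{equation}\label{disc}
\av{\delta u\,X}^2\le\Delta\,\av{(\delta u+\Delta)W}.
\end{equation}

\subsubsection{Upper estimate}

The function $W$ depends only on fields with $x_1\le0$. Let $\widetilde W$
be its mirror image, and let $\|W\|=\av{W^2}^{1/2}$. Reflection positivity
gives
\begin{equation}
\av{\delta u\,W}^2\le g\,\av{W\widetilde W}\le g\,\|W\|^2 .
\end{equation}

The fourth-moment bound in (iii), applied to the segment $Y$, yields
$\|X^2\|\le c\,\epsilon$. To bound $Q$, we use that $G'_{\rm L}$ and
$G'_{\rm T}$ are nonnegative. Ginibre's inequality for $\bar\psi_y\psi_w$,
together with $M'_yM'_w\ge M_z^2$, shows that
\begin{align}
(G'_{\rm L}+G'_{\rm T})(y,w)\le{}&(G_{\rm L}+G_{\rm T})(y-w)\nonumber\\
&+M^2-M_z^2\ .
\end{align}
The mean of the right-hand side over $y,w\in Y$ is at most $c\,\epsilon$,
by (iii) and Eq.~(\ref{small}). Moreover, $a_y\le2/(zM)$, and $\|u_yu_w\|$
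and $\|v_yv_w\|$ are bounded. Thus $\|Q\|\le c\,\epsilon$, and so
$\|W\|\le c\,\epsilon$. Altogether,
\begin{equation}\label{upper}
\Delta\,\av{(\delta u+\Delta)W}\le c\,\epsilon^2(\sqrt g+\epsilon).
\end{equation}

\subsubsection{Lower estimate and conclusion}

The sites of $Y$ lie on the same axis as $x$, at distances of at most
$3z-2$ from it. Monotonicity gives $\av{\delta u\,X}\ge G_{\rm L}(3z-2)$.
Logarithmic convexity gives $g^2\le G_{\rm L}(z)\,G_{\rm L}(3z-2)$. With
Eq.~(\ref{up}) we obtain
\begin{equation}\label{lower}
g^2\le c\,\epsilon\,\av{\delta u\,X}.
\end{equation}

Equations (\ref{disc}), (\ref{upper}), and (\ref{lower}) combine to
\begin{equation}
g^4\le c\,\epsilon^4(\sqrt g+\epsilon).
\end{equation}
Either $g\le\epsilon^2$, or $g^{7/2}\le2c\,\epsilon^4$. In both cases
$g\le c\,\epsilon^{8/7}$. Inserting this into the mirror inequality
(\ref{mir}) proves Eq.~(\ref{main}).

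The error term in Eq.~(\ref{main}) is $o(1/z)$. Hence Eq.~(\ref{low}) gives
$M^2-M_z^2\ge c'/z$ for large $z$. The error term is also summable, and by
monotonicity
\begin{equation}
\sum_{z=1}^LG_{\rm T}(2z-1)\ge\frac12\sum_{j=1}^{2L}G_{\rm T}(j).
\end{equation}
Equation (\ref{heal}) now follows from Eq.~(\ref{sum}). This completes the
proof of Theorem 1. \hfill$\square$

\subsection{Profile of the total density}

We turn to Theorem 2. The inequality $n_z\le n$ is contained in
Eq.~(\ref{mono}). Let $Z_\Lambda$ be the partition function of the cube
$\Lambda=\{1,\dots,L\}^3$, with $h=0$ and with $\psi=0$ outside.

Tile a large torus with such cubes and switch on the bonds between them
continuously. There are $3L^2$ of these bonds per cube. By Ginibre's
inequality, the average of $\re\bar\psi_x\psi_y$ on each of them stays
between zero and its value on the fully coupled torus. Therefore
\begin{equation}\label{surf}
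0\le L^3p(r,0)-\ln Z_\Lambda\le cL^2,
\end{equation}
uniformly for $r$ in any compact interval $I$.

By convexity, $p(r,0)$ is differentiable at all but countably many $r$. At
these points $n=-2\,\partial p/\partial r$, because derivatives of convex
functions converge wherever the limit is differentiable. Similarly,
$-2\,\partial\ln Z_\Lambda/\partial r=\sum_x\av{|\psi_x|^2}_\Lambda$.

The cube is a subsystem of the half space, so that
$\av{|\psi_x|^2}_\Lambda\le n_{x_1}$. Integrating over $r$ and using
Eq.~(\ref{surf}) at the two ends of $I$, we find
\begin{align}
L^2\int_I\!dr\sum_{z=1}^L(n-n_z)
&\le\int_I\!dr\sum_{x\in\Lambda}
\bigl(n-\av{|\psi_x|^2}_\Lambda\bigr)\nonumber\\
&\le2cL^2.
\end{align}
All terms are nonnegative. By monotone convergence, the series (\ref{fin})
is integrable over $I$. It is therefore finite for almost every $r$.
\hfill$\square$

\subsection{Discussion}

Theorem 1 rules out the profile (\ref{tanh}) at large distances, along with
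every other profile that heals exponentially. No adjustment of the
coefficients in Eq.~(\ref{gl}) can change this. The theorem also covers
walls that suppress the order more strongly, for example by roughness, by a
solid layer, or by a local increase of $r$. Each of these lowers the
couplings $J_P$, and with them the profile.

The two theorems together show that the condensate and the total density
have different profiles. For almost every $r$ in the superfluid phase, the
noncondensed density obeys
\begin{equation}
\sum_{z=1}^L\bigl[(n_z-M_z^2)-(n-M^2)\bigr]\ge\frac{M^2\ln L}{8\pi K}-c\ .
\end{equation}
The wall thus transfers an unbounded weight per unit area from the
condensate to the noncondensed modes. Reference \cite{fl} proposed that
low-lying noncondensed modes cause distinct profiles at a wall. This is an
exact statement of that kind, although it concerns the total density and
not the superfluid density.

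The remaining remarks are interpretation and estimates, not proofs. In the
spin-wave picture the phase fluctuates freely at the wall. Its variance at
the depth $z$ then exceeds the bulk value by the image term
$G_{\rm T}(2z-1)/M^2$. This gives $M^2-M_z^2\simeq G_{\rm T}(2z-1)$. We
therefore expect Eq.~(\ref{main}) to be asymptotically an equality.

The constant $K$ in Eq.~(\ref{heal}) is a bare stiffness, so that bound is
crude near $T_\lambda$. Equation (\ref{main}) has no such defect, since it
contains the exact $G_{\rm T}$. Josephson's relation \cite{jo} reads
$G_{\rm T}(x)\simeq M^2\xi_{\rm J}/(4\pi|x|)$, with
$\xi_{\rm J}=m^2k_{\rm B}T/(\hbar^2\varrho_{\rm s})$ and the atomic mass
$m$. If we accept it, Eq.~(\ref{main}) becomes
\begin{equation}\label{phys}
1-\frac{\varrho_0(z)}{\varrho_0}\ \gtrsim\ \frac{\xi_{\rm J}}{8\pi z}
\qquad(z\to\infty).
\end{equation}

For helium we take $\varrho_{\rm s}/\varrho=2.33\,|t|^{2/3}$ and
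$\hbar/\sqrt{2mk_{\rm B}T_\lambda}=1.67$\,\AA\ from Ref.~\cite{fl}, and a
volume of $46$\,\AA$^3$ per atom. Then
$\xi_{\rm J}\approx3.5\,\text{\AA}\,|t|^{-2/3}$. Extrapolated inward, the
tail (\ref{phys}) overtakes the deficit of Eq.~(\ref{tanh}) at
$z\approx3.5\,\xi$, where both amount to about $3\%$. Each further decade
in $z$ adds about $0.3\,\text{\AA}\,|t|^{-2/3}$ to the healing length. For
comparison, the entire healing length of Ref.~\cite{fl} is
$2.16\,\text{\AA}\,|t|^{-2/3}$. Since $\xi_{\rm J}/\xi$ is independent of
$t$, the discrepancy persists as the transition is approached.

\section{Concluding remarks}

We have studied the wall profiles of the three-dimensional GL model with a
complex field, without neglecting any fluctuations. Throughout the
superfluid phase, the condensate deficit is bounded below by the image term
of the Goldstone mode, up to a summable error. Its integral diverges at
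least logarithmically. The deficit of the total density is integrable at
almost every temperature.

Three questions are left open. First, we give no upper bound on the
condensate deficit; the proof neither assumes nor shows that $M_z$ tends to
$M$. Second, walls that enhance the order lie outside the comparison of
Sec.~\ref{s3}. Third, we have not treated the local superfluid density.
Like $n_z$, it is invariant under a global change of the phase, and we
expect its healing length to be finite. If so, the healing length measured
with third sound is a property of the superfluid density alone and should
not be identified with that of the condensate.

\end{document}
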